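\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{sumthm}[thm]{Summary Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lmut}{\mathbb{L}}
\newcommand{\rmut}{\mathbb{R}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sod}[1]{\langle #1\rangle}
\newcommand{\parr}{\dashrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\lo}{lo}
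\DeclareMathOperator{\hi}{hi}

\begin{document}

\title{Spherical twists as mutations via an equality of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Shipman showed that spherical functors are the gluing functors of four-periodic semiorthogonal decompositions, that the twist is then a mutation, and that window shifts of a GIT quotient arise in this way. We give a short proof. The two adjoints of a gluing functor extend to the glued category, and sphericity and periodicity each say that these extensions have the same kernel. The same criterion gives their factorization theorem for spherical twists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Twisting along a spherical object \cite{ST}, or more generally along a spherical functor \cite{A,AL}, is a basic source of autoequivalences of derived categories. Variation of GIT quotient is another. Crossing a wall through one grade restriction window and returning through the next gives an autoequivalence called a \emph{window shift} \cite{Se,DS,HL,BFK}. Halpern-Leistner and Shipman \cite{HLS} explained both constructions by mutation of semiorthogonal decompositions. This paper gives a short proof of their theorem.

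Let $S:\cA\to\cB$ be a functor of pretriangulated dg categories with right and left adjoints $S^R$ and $S^L$. Its \emph{twist} and \emph{cotwist} are
\[
T_S=\Cone(SS^R\to\id_\cB),\qquad F_S=\Cone(\id_\cA\to S^RS).
\]
As in \cite[Definition 3.10]{HLS}, we call $S$ \emph{spherical} if $F_S$ is an equivalence and the canonical map
\[
\gamma: S^R\to S^RSS^L\to F_SS^L
\]
is an isomorphism.

The generator of the braid group on two strands acts on semiorthogonal decompositions by the left mutation $\sod{\cA,\cB}\mapsto\sod{\cA^\perp,\cA}$. We call $\cC=\sod{\cA,\cB}$ \emph{four-periodic} if it is fixed by the fourth power of this generator. This means that there are subcategories $\cA'$ and $\cB'$ with
\begin{equation}\label{eq:periodic}
\cC=\sod{\cA,\cB}=\sod{\cB,\cA'}=\sod{\cA',\cB'}=\sod{\cB',\cA}.
\end{equation}
The braid then acts on $\cB$ by the composite of mutations $\lmut_{\cA'}\lmut_\cA:\cB\to\cB'\to\cB$.

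\begin{sumthm}[twists, mutations and window shifts, \cite{HLS}]\label{sum:main}
If $\cC=\sod{\cA,\cB}$ is four-periodic, then projection along $\cA'$ is a spherical functor $S:\cA\to\cB$, and $T_S\cong\lmut_{\cA'}\lmut_\cA$ (Theorem \ref{thm:main}). Every spherical functor, with its twist, is obtained in this way (Corollary \ref{cor:converse}).

For a balanced GIT wall crossing with critical locus $Z/L$, along which $\omega_X$ has weight zero, a grade restriction rule defines a category $\cC\subset\Db(X/G)$ with a four-periodic decomposition. The associated spherical functor is the push-pull functor $f_w:\Db(Z/L)_w\to\Db(X^{ss}_-/G)$, and its twist is the window shift $\Phi_w$ (Theorem \ref{thm:git}).
\end{sumthm}

The idea is to embed $\cA$ in $\cC$ twice: by the inclusion, and by the functor $Ja=\Cone(a\to Sa)$, whose image is $\cA'$. Let $\rho$ be the right adjoint of the first embedding and $\ell$ the left adjoint of the second. Periodicity says that $\ker\rho=\ker\ell$. The cotwist is $\rho J$, so the unit $\id\to J\ell$ gives a map
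\[
\theta:\rho\to F_S\,\ell
\]
of functors on all of $\cC=\sod{\cB,\cA'}$. It is always invertible on $\cA'$, and on $\cB$ it is $\gamma$. Both directions of the theorem follow from this.

The proof in \cite{HLS} treats the two directions separately. One is a computation with diagrams of units and counits. The other, carried out for modules over dg algebras, compares three glued categories to build an autoequivalence of $\cC$. Dyckerhoff, Kapranov, Schechtman and Soibelman \cite[\S2.5]{DKSS} prove the correspondence for stable $\infty$-categories, with sphericity defined by invertibility of both $T_S$ and $F_S$. To obtain the statement above from theirs, one adds the two-out-of-four theorem of Anno and Logvinenko \cite{AL}; see \cite{Me,AG} for direct proofs of parts of it. A version for any period is proved in \cite{DKS} with complexes of iterated adjoints. The argument given here uses one glued category and the one map $\theta$. It constructs no autoequivalence of $\cC$ and uses no part of the two-out-of-four theorem. Invertibility of $T_S$ is one of its conclusions.

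The closest precedent is the work of Christ \cite[\S2]{Ch}. He relates the comparison maps between the two adjoints to the iterated orthogonals in the glued category, in order to deduce the two-out-of-four theorem from the periodicity theorem. Our contribution is to prove the periodicity theorem itself by extending $\gamma$ to $\theta$. The other ingredients are known, and we credit them where they occur.

The second theorem of \cite{HLS} follows from the same criterion. It is not used in the proof of the first.

\begin{sumthm}[factorization, \cite{HLS}]
Let $S:\cA\to\cB$ be spherical, and suppose that $\cA=\sod{\cK_1,\cK_2}=\sod{F_S\cK_2,\cK_1}$. Then the restrictions $S_i=S|_{\cK_i}$ are spherical and $T_S\cong T_{S_1}T_{S_2}$ (Theorem \ref{thm:factor}). Under Calabi--Yau and Serre duality hypotheses, a full exceptional collection in $\Db(Z/L)_w$ factors $\Phi_w$ into twists along spherical objects (Corollary \ref{cor:exceptional}).
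\end{sumthm}

\section{Mutations and grade restriction windows}

In this section we set conventions and state the results that we quote. None of them concerns spherical functors.

Categories are pretriangulated dg categories over a field $k$, subcategories are strictly full and triangulated, and $\Hom$ is taken in the homotopy category. Functors are quasi-functors, so they become dg functors after the source is replaced by a quasi-equivalent category, and natural transformations have cones. Invertibility of a functor or of a natural transformation, and existence of an adjoint, can be checked on homotopy categories \cite{To,Ge}. The \emph{kernel} of a functor is the subcategory of objects that it sends to zero.

We write $\cC=\sod{\cX,\cY}$ if $\Hom(\cY,\cX)=0$ and $\cX,\cY$ generate $\cC$ under shifts and cones. A subcategory is right (left) \emph{admissible} if its inclusion has a right (left) adjoint. We use two elementary facts \cite{Bo,BK}.

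\begin{itemize}
\item[(M1)] If $\cC=\sod{\cX,\cY}$, then the inclusion of $\cY$ has a right adjoint $\rmut_\cX$ with kernel $\cX=\cY^\perp$, and the inclusion of $\cX$ has a left adjoint $\lmut_\cY$ with kernel $\cY={}^\perp\cX$. The counit and unit form a triangle
\[
\rmut_\cX c\to c\to\lmut_\cY c\parr,
\]
the unique one with first term in $\cY$, second term $c$ and third term in $\cX$. Conversely, $\cC=\sod{\cK^\perp,\cK}$ if $\cK$ is right admissible, and $\cC=\sod{\cK,{}^\perp\cK}$ if $\cK$ is left admissible.
\item[(M2)] If $\cC=\sod{\cX,\cK}=\sod{\cK,\cY}$, then the \emph{mutations} $\lmut_\cK:\cY\to\cX$ and $\rmut_\cK:\cX\to\cY$ are inverse equivalences.
\end{itemize}

\subsection{The windows $\cG_w$ and $\cC_w$}\label{sec:windows}

This subsection is needed only for the geometric statements. Let $k$ be algebraically closed of characteristic $0$, and let $X$ be a smooth quasiprojective variety with a linearized action of a reductive group $G$. Let $X^{ss}\subset X$ be an open subset whose complement has a Kempf--Ness (KN) stratification \cite[Definition 2.2]{HL}, and let $r:\Db(X/G)\to\Db(X^{ss}/G)$ be restriction.

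A stratum has the form $\Sigma=G\times_PY$. Here $Y$ is the set attracted by a one-parameter subgroup $\lambda$ to an open part $Z$ of its fixed locus, and $P$ is the associated parabolic subgroup, with Levi factor $L$. Taking limits under $\lambda$ and including $\Sigma$ in $X$ give maps
\[
Z/L\xleftarrow{\ \pi\ }\Sigma/G\xrightarrow{\ j\ }X/G.
\]
Let $N$ be the restriction to $Z$ of the normal bundle of $\Sigma$. The $\lambda$-weights of $N^\vee$ are positive, and $\eta$ denotes the weight of $\det N^\vee$. The \emph{weights} of $c\in\Db(X/G)$ are the $\lambda$-weights of the cohomology sheaves of its derived restriction $c|_Z$. If there are several strata, then $w$ and $\eta$ denote tuples of integers, and weight conditions are imposed on each stratum.

Let $\cG_w$ and $\cC_w$ be the subcategories of objects with weights in $[w,w+\eta)$ and $[w,w+\eta]$ respectively. Let $\cU_{\ge w}$ and $\cU_{<w}$ consist of the objects of $\ker r$ with weights $\ge w$ and $<w+\eta$ respectively. Finally put
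\[
\cA_w=\cC_w\cap\ker r=\cU_{\ge w}\cap\cU_{<w+1}.
\]

\begin{thm}[{derived Kirwan surjectivity, \cite[Lemma 2.9, Theorem 2.10, Corollary 3.28]{HL}}]\label{thm:kirwan}
For every $w$ we have $\Db(X/G)=\sod{\cU_{<w},\cG_w,\cU_{\ge w}}$, and $r:\cG_w\to\Db(X^{ss}/G)$ is an equivalence. If there is one stratum, then $j_*\pi^*$ is an equivalence from the weight $w$ subcategory $\Db(Z/L)_w$ to $\cA_w$.
\end{thm}

This theorem is about a single quotient. It is needed to define window shifts, and it is also the geometric input of \cite{HLS}.

\begin{lem}\label{lem:window}
We have $\cC_w=\sod{\cG_w,\cA_w}=\sod{\cA_w,\cG_{w+1}}$.
\end{lem}

\begin{proof}
Semiorthogonality follows from Theorem \ref{thm:kirwan} for $w$ and $w+1$. Let $c\in\cC_w$ have components $x,g,y$ in $\sod{\cU_{<w},\cG_w,\cU_{\ge w}}$. Since $c,g,y$ have weights $\ge w$, so does $x$. Thus $x\in\cU_{<w}\cap\cG_w=0$. The triangle $y\to c\to g$ then shows that $y\in\cC_w\cap\ker r=\cA_w$. For the components with respect to $w+1$, the objects $c,g,x$ have weights $\le w+\eta$, and the same reasoning gives $y=0$ and $x\in\cA_w$.
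\end{proof}

\section{Gluing functors, periodicity, and window shifts}

In this section we prove Summary Theorem \ref{sum:main}. We start from half of \eqref{eq:periodic}, namely
\begin{equation}\label{eq:half}
\cC=\sod{\cA,\cB}=\sod{\cB,\cA'}.
\end{equation}
The inclusion of $\cB$ has left adjoint $p=\lmut_{\cA'}$ and right adjoint $q=\rmut_\cA$. Let $I:\cA\to\cC$ be the inclusion. We call $S=pI:\cA\to\cB$ the \emph{gluing functor} of \eqref{eq:half}.

\subsection{A gluing functor factors in two ways}

For $a\in\cA$, the second decomposition in \eqref{eq:half} gives a functorial triangle
\begin{equation}\label{eq:triangle}
a\xrightarrow{\ s\ }Sa\xrightarrow{\ t\ }Ja\parr,\qquad Ja=\rmut_\cB a[1].
\end{equation}
By (M2), the functor $J:\cA\to\cC$ is fully faithful with image $\cA'$. The rotated triangle $Sa\to Ja\to a[1]$ decomposes $Ja$ with respect to $\sod{\cA,\cB}$. Therefore
\[
S=pI\cong qJ,
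\]
with $s$ the unit for $p$ and $t$ the counit for $q$. We use the first factorization for $S^R$ and the second for $S^L$.

\begin{lem}\label{lem:exist}
If $S$ has a right adjoint, then $I$ has a right adjoint. If $S$ has a left adjoint, then $J$ has a left adjoint.
\end{lem}

\begin{proof}
For $b\in\cB$ we have $\Hom(a,b)\cong\Hom(Sa,b)\cong\Hom(a,S^Rb)$, naturally in $a\in\cA$. By Yoneda's lemma this comes from a morphism $S^Rb\to b$, whose cone then lies in $\cA^\perp$. So the subcategory generated by $\cA^\perp$ and $\cA$ contains $\cB$, and $\cC=\sod{\cA^\perp,\cA}$.

In the same way, $\Hom(b,Ja)\cong\Hom(b,Sa)\cong\Hom(JS^Lb,Ja)$ gives a morphism $b\to JS^Lb$ with cone in ${}^\perp\cA'$, so $\cC=\sod{\cA',{}^\perp\cA'}$. Now apply (M1).
\end{proof}

\begin{lem}\label{lem:dictionary}
Suppose that $I$ has a right adjoint $\rho$.
\begin{enumerate}
\item The functor $S$ has right adjoint $\rho|_\cB$, and $F_S\cong\rho J$ and $T_S\cong p\,\lmut_\cA|_\cB$.
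\item If $J$ has a left adjoint $\ell$, with unit $u:\id_\cC\to J\ell$, then $S$ has left adjoint $\ell|_\cB$, and $\gamma$ is the restriction to $\cB$ of
\[
\theta=\rho(u):\rho\to\rho J\ell=F_S\,\ell.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Composing adjunctions, we see that $pI$ has right adjoint $\rho|_\cB$. The unit is $\rho(s)$, and the counit is the image under $p$ of $\rho b\to b$. So applying $\rho$ to \eqref{eq:triangle} gives the triangle that defines $F_S$, and $\rho(t)$ is its map $S^RS\to F_S$. Applying $p$ to $\rho b\to b\to\lmut_\cA b$ gives the triangle that defines $T_S$.

(2) Likewise $qJ$ has left adjoint $\ell|_\cB$. The unit $e:b\to S\ell b$ is the map adjoint to $u_b$, which means that $t\circ e=u_b$. Hence $\gamma_b=\rho(t)\circ\rho(e)=\rho(u_b)$.
\end{proof}

\subsection{Sphericity is an equality of kernels}

\begin{thm}\label{thm:main}
For the gluing functor $S$ of \eqref{eq:half}, the following are equivalent.
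\begin{enumerate}
\item $S$ is spherical.
\item $I$ has a right adjoint $\rho$, $J$ has a left adjoint $\ell$, and $\ker\rho=\ker\ell$.
\item $\sod{\cA,\cB}$ is four-periodic.
\end{enumerate}
When they hold, $T_S\cong\lmut_{\cA'}\lmut_\cA$, and in particular $T_S$ is an equivalence.
\end{thm}

\begin{proof}
(2)$\Leftrightarrow$(3). By (M1), $\rho$ exists with kernel $\cB'$ exactly when $\cC=\sod{\cB',\cA}$, and $\ell$ exists with kernel $\cB'$ exactly when $\cC=\sod{\cA',\cB'}$.

(1)$\Rightarrow$(2). The adjoints exist by Lemma \ref{lem:exist}. The map $\theta$ is invertible on $\cB$, where it equals $\gamma$. It is invertible on $\cA'$ because $u$ is, $J$ being fully faithful. As $\cB$ and $\cA'$ generate $\cC$, we get
\begin{equation}\label{eq:key}
\rho\cong F_S\,\ell.
\end{equation}
Since $F_S$ is an equivalence, $\ker\rho=\ker\ell$.

(2)$\Rightarrow$(1). Let $\cB'$ be the common kernel. By Lemma \ref{lem:dictionary}, $S$ has both adjoints. The cone of $u$ takes values in $\ker\ell=\ker\rho$, so $\theta$ is invertible, and hence so is $\gamma$. The cotwist $\rho J$ is the equivalence $J:\cA\to\cA'$ followed by the mutation $\rho=\rmut_{\cB'}:\cA'\to\cA$, so it is an equivalence by (M2).

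The formula for $T_S$ is Lemma \ref{lem:dictionary}(1), and both of its factors are equivalences by (M2).
\end{proof}

\begin{rem}
The formulas for $F_S$ and $T_S$ are those of \cite[Theorem 3.11]{HLS}, and the relation between admissibility and adjoints of a gluing functor is treated in \cite[\S2]{DKSS}. In \cite{HLS} the left adjoint of $S$ is written using $\cB'$, so that description is available only once periodicity is known. The description $S^L=\ell|_\cB$ needs only \eqref{eq:half}. This is why one computation of $\gamma$ serves both directions.
\end{rem}

\subsection{Every functor is a gluing functor}

For the converse it now suffices to use the standard upper triangular gluing (see \cite[\S4]{KL}), which requires no hypothesis on the functor.

\begin{cor}\label{cor:converse}
Every spherical functor $S:\cA\to\cB$ is the gluing functor of a four-periodic decomposition $\cC=\sod{\cA,\cB}$, and $T_S\cong\lmut_{\cA'}\lmut_\cA$.
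\end{cor}

\begin{proof}
We may assume that $S$ is a dg functor. Enlarge the disjoint union of the dg categories $\cA$ and $\cB$ by the morphism complexes
\[
\Hom^\bullet(a,b)=\Hom^\bullet_\cB(Sa,b),\qquad \Hom^\bullet(b,a)=0,
\]
with $\cA$ acting through $S$. Its pretriangulated hull $\cC$ satisfies $\cC=\sod{\cA,\cB}$. The identity of $Sa$ defines a natural morphism $s:a\to Sa$, which induces an isomorphism on $\Hom^\bullet(-,b)$ for every $b\in\cB$. Its cone therefore lies in $\cA'={}^\perp\cB$. Thus $\cB$ and $\cA'$ generate $\cC$, so \eqref{eq:half} holds, and $p(s)$ is an isomorphism $pI\cong S$. Apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Wall crossings are four-periodic}\label{sec:wall}

Consider a balanced wall crossing \cite[\S3]{HLS}, with $X$ replaced by the semistable locus on the wall. What we use is that there are two open subsets $X^{ss}_\pm\subset X$ as in Section \ref{sec:windows}, whose KN strata occur in pairs $\Sigma^\pm$ with the same $Z/L$ and with $\lambda^-=(\lambda^+)^{-1}$. We assume that $\omega_X|_Z$ has weight zero for each pair. Weights and windows without a sign refer to $\lambda^+$.

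Put $\omega_{X/G}=\omega_X\otimes\det\mathfrak g$ and $\omega_{Z/L}=\omega_Z\otimes\det\mathfrak l$. Since $\Sigma^\pm=G\times_{P^\pm}Y^\pm$, we have $N^+=(T_X|_Z)_{<0}/\mathfrak g_{<0}$ and $N^-=(T_X|_Z)_{>0}/\mathfrak g_{>0}$. The weight zero parts of $T_X|_Z$ and $\mathfrak g$ are $T_Z$ and $\mathfrak l$, so
\begin{equation}\label{eq:det}
\det N^+\otimes\det N^-\cong\omega_{Z/L}\otimes\omega_{X/G}^\vee|_Z.
\end{equation}
The left side has weight $\eta^--\eta^+$. The right side has weight zero, by our assumption and because $G$ is reductive. So $\eta^+=\eta^-=\eta$, and with $w'=-w-\eta$ the definitions give
\begin{equation}\label{eq:match}
\cC_w=\cC^-_{w'},\qquad \cG_w=\cG^-_{w'+1},\qquad \cG_{w+1}=\cG^-_{w'},
\end{equation}
as observed in \cite{HL,HLS}. By Theorem \ref{thm:kirwan}, both restrictions $r_\pm$ are equivalences on each $\cG_w$. Set $\psi_w=r_+\circ(r_-|_{\cG_w})^{-1}$. The window shift is the autoequivalence $\Phi_w=\psi_w^{-1}\psi_{w+1}$ of $\Db(X^{ss}_-/G)$.\footnote{This is the $\Phi_w$ of \cite[Propositions 3.3 and 3.4]{HLS}. If the windows are indexed by $\lambda^-$, it reads $\psi_{w'+1}^{-1}\psi_{w'}$.}

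\begin{thm}\label{thm:git}
The decomposition $\cC_w=\sod{\cA^+_w,\cG_{w+1}}$ is four-periodic. The equivalence $r_-:\cG_{w+1}\to\Db(X^{ss}_-/G)$ identifies its gluing functor with $r_-|_{\cA^+_w}$ and its mutation autoequivalence with $\Phi_w$. In particular, if there is one pair of strata, then
\[
f_w=r_-\,j^+_*(\pi^+)^*:\Db(Z/L)_w\to\Db(X^{ss}_-/G)
\]
is spherical and $T_{f_w}\cong\Phi_w$.
\end{thm}

\begin{proof}
Lemma \ref{lem:window} for both signs, together with \eqref{eq:match}, gives \eqref{eq:periodic} with
\[
(\cA,\cB,\cA',\cB')=(\cA^+_w,\ \cG_{w+1},\ \cA^-_{w'},\ \cG_w).
\]
Since $r_-$ kills $\cA'$, we have $r_-p\cong r_-$, and so $r_-S\cong r_-|_\cA$. Since $r_+$ kills $\cA$, we have $r_+\lmut_\cA\cong r_+$, and so $\lmut_\cA\cong(r_+|_{\cG_w})^{-1}r_+$. On $\cG_{w+1}$ it follows that
\[
r_-\,p\,\lmut_\cA\cong r_-(r_+|_{\cG_w})^{-1}r_+\cong\Phi_w\,r_-.
\]
By Theorem \ref{thm:main}, the functor $r_-|_\cA$ is spherical with twist $\Phi_w$. For the last assertion, compose it with the equivalence $j^+_*(\pi^+)^*$ of Theorem \ref{thm:kirwan}.
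\end{proof}

This completes the proof of Summary Theorem \ref{sum:main}.

\section{Restricting a spherical functor and factoring its twist}

In this section we apply \eqref{eq:key} to subcategories of $\cA$. Let $S:\cA\to\cB$ be spherical, realized as a gluing functor by Corollary \ref{cor:converse}. For $\cK\subset\cA$, the triangle \eqref{eq:triangle} shows that
\[
\cC_\cK:=\sod{\cK,\cB}=\sod{\cB,J\cK}\subset\cC,
\]
with gluing functor $S|_\cK$. If $\cK$ is right admissible, Lemma \ref{lem:dictionary}(1) shows that the twist of $S|_\cK$ is $T_\cK=p\,\lmut_\cK|_\cB$. Here $p$ and $\lmut_\cK$ may be computed in $\cC$, by the uniqueness in (M1).

\begin{lem}\label{lem:restrict}
Take orthogonals and admissibility inside $\cA$.
\begin{enumerate}
\item If $\cK$ is left and right admissible and $F_S({}^\perp\cK)=\cK^\perp$, then $S|_\cK$ is spherical.
\item If $\cK_1,\cK_2$ are right admissible and $\Hom(\cK_2,\cK_1)=\Hom(\cK_1,F_S\cK_2)=0$, then $T_{\sod{\cK_1,\cK_2}}\cong T_{\cK_1}T_{\cK_2}$.
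\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $i^R,i^L$ be the adjoints of the inclusion $\cK\subset\cA$. For $\cC_\cK$, the two functors in Theorem \ref{thm:main}(2) are the restrictions of $i^R\rho\cong i^RF_S\ell$ and $i^L\ell$. They have the same kernel, because the hypothesis says that $\ker(i^RF_S)=\ker i^L$.

(2) The category $\cK=\sod{\cK_1,\cK_2}$ is right admissible with $\lmut_\cK=\lmut_{\cK_1}\lmut_{\cK_2}$, since the map $c\to\lmut_{\cK_1}\lmut_{\cK_2}c$ has target in $\cK^\perp$ and cone in $\cK$. For $b\in\cB$ we have $\lmut_{\cK_2}b\in\cC_{\cK_2}$, so the natural map $\lmut_{\cK_2}b\to p\lmut_{\cK_2}b$ has cone in $J\cK_2$. Now $\Hom(\cK_1,J\cK_2)=\Hom(\cK_1,F_S\cK_2)=0$. Thus $\lmut_{\cK_1}$ fixes this cone, and $p$ kills it. Hence $p\lmut_{\cK_1}\lmut_{\cK_2}\cong p\lmut_{\cK_1}p\lmut_{\cK_2}$ on $\cB$.
\end{proof}

\begin{thm}\label{thm:factor}
If $\cA=\sod{\cK_1,\cK_2}=\sod{F_S\cK_2,\cK_1}$, then $S|_{\cK_1}$ and $S|_{\cK_2}$ are spherical and $T_S\cong T_{\cK_1}T_{\cK_2}$.
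\end{thm}

\begin{proof}
Applying $F_S^{-1}$ to the second decomposition gives $\cA=\sod{\cK_2,F_S^{-1}\cK_1}$. So both $\cK_i$ are left and right admissible. The pair $({}^\perp\cK_i,\cK_i^\perp)$ is $(\cK_2,F_S\cK_2)$ for $i=1$ and $(F_S^{-1}\cK_1,\cK_1)$ for $i=2$. Both parts of Lemma \ref{lem:restrict} therefore apply.
\end{proof}

\begin{rem}
This is \cite[Theorem 4.14]{HLS}. For other treatments of restriction and factorization, see \cite{AA} and \cite[Appendix A]{KP}.
\end{rem}

We return to the wall crossing of Section \ref{sec:wall}, with one pair of strata. The hypotheses below are those used in the proof of \cite[Corollary 4.13]{HLS}.

\begin{cor}\label{cor:exceptional}
Suppose that $\omega_{X/G}|_Z\cong\cO_Z$ equivariantly, that $\Db(Z/L)$ is Hom-finite, and that a shift of $-\otimes\omega_{Z/L}$ is a Serre functor on it. If $E_0,\dots,E_n$ is a full exceptional collection in $\Db(Z/L)_w$, then the objects $f_w(E_i)$ are spherical and $\Phi_w\cong T_{f_w(E_0)}\cdots T_{f_w(E_n)}$.
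\end{cor}

\begin{proof}
We first compute the cotwist. For $c\in\cC_w$, let $\lo c$ and $\hi c$ be the summands of $c|_Z$ of weights $w$ and $w+\eta$. Let $d^\pm$ be the rank of $N^\pm$, put $\kappa_\pm=\det N^\pm[-d^\pm]$, and write $\iota=j_*\pi^*$ for the stratum $\Sigma^+$. For $E\in\Db(Z/L)_w$, the counit $j^*j_*\to\id$ and the unit $\id\to j^!j_*$ give natural maps
\[
\lo\iota E\to E\to(\hi\iota E)\otimes\kappa_+ .
\]
If $E$ is a vector bundle, the Koszul resolution shows that $(\iota E)|_Z$ has cohomology $E\otimes\Lambda^m(N^+)^\vee$ in degree $-m$. Only $m=0$ contributes to weight $w$, and only $m=d^+$ to weight $w+\eta$, so both maps are isomorphisms. Vector bundles generate $\Db(Z/L)_w$, so this holds for all $E$.

Thus on $\cA$ the functor $\lo$ is inverse to $\iota$, and $\lo\cong\kappa_+\otimes\hi$. By symmetry, $\hi\cong\kappa_-\otimes\lo$ on $\cA'$. Moreover $\hi\rho\cong\hi$ because $\hi$ kills $\cB'$, and $\lo Ja\cong\lo a[1]$ because $\lo$ kills $\cB$. Therefore
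\[
\lo(\rho Ja)\cong\kappa_+\otimes\hi(Ja)\cong\kappa_+\otimes\kappa_-\otimes\lo a[1].
\]
By \eqref{eq:det}, the cotwist $F_S=\rho J$ is a shift of the Serre functor of $\cA\simeq\Db(Z/L)_w$.

It follows that $F_S({}^\perp\cK)=\cK^\perp$ for every $\cK\subset\cA$. Subcategories generated by exceptional collections are left and right admissible. So Lemma \ref{lem:restrict}(1) applies to each $\sod{E_i}$, and says that $f_w(E_i)$ is spherical. Applying Lemma \ref{lem:restrict}(2) to $\cK_1=\sod{E_i}$ and $\cK_2=\sod{E_{i+1},\dots,E_n}$ for $i=0,\dots,n-1$ gives the factorization.
\end{proof}

\end{document}
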